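\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\ite}{\smallskip\noindent$\bullet$~}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1} }

\title[The Tutte polynomial for embedded hypergraphs]
{Embedding-activities and the Tutte polynomial of hypergraphs and polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

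\begin{abstract}
Bernardi expressed the Tutte polynomial of a graph as a sum over spanning trees, the activities of each tree being computed in an order read from an embedding. We extend this theorem to hypergraphs, for a Bernardi process in which one prescribes, separately at each half-edge, whether to try to cut the edge or to follow it. Two special cases are the processes of K\'alm\'an and T\'othm\'er\'esz. The formula was known for one of them; we prove their conjectures for the other, in two-variable form and with a Crapo partition. The proof rests on a theorem valid for all polymatroids and delta-matroids: the order may be built in stages as a function of the basis, and we determine exactly which information about the basis can safely be used at a given stage.
\end{abstract}

\maketitle

\section{Introduction}
The Tutte polynomial of a graph counts spanning trees by their \emph{activities} with respect to a linear order on the edges \cite{Tutte}, and these activities govern a partition of the set of subgraphs into intervals \cite{Crapo}. Bernardi discovered that the order need not be the same for all trees: one can embed the graph and number the edges along the \emph{tour} of each tree \cite[Theorem 7]{Bernardi}. K\'alm\'an extended activities to hypergraphs and polymatroids, obtaining the \emph{interior} and \emph{exterior} polynomials \cite{Kalman}. Both are specializations of the two-variable Tutte polynomial of Bernardi, K\'alm\'an and Postnikov \cite{BKP} (see also \cite{CF}).

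In a hypergraph, spanning trees are replaced by \emph{hypertrees}. A hypertree is realized by many spanning trees of the incidence graph, and one of these must be selected before there is a tour. K\'alm\'an and T\'othm\'er\'esz \cite{KT} gave two selection procedures, the \emph{Bernardi processes}: the first cuts edges at the hyperedges and the second cuts them at the vertices. They proved that the first gives the interior polynomial. They conjectured that the second does too, and that both give the exterior polynomial \cite[Section 5]{KT}. T\'othm\'er\'esz \cite{Toth} then obtained the two-variable formula and a Crapo partition for the first process. To our knowledge the second process has remained open, even in one variable.

In this paper, we prove the two-variable formula and the Crapo partition for a process that tries to cut at an \emph{arbitrary} set of half-edges (Theorem~\ref{thm:main}). This settles the conjectures (Corollary~\ref{cor:KT}). We deduce it from a result that involves no embedding (Theorem~\ref{thm:sorting}). In any polymatroid, one may construct the order attached to a basis by successively refining an ordered partition $\Pi$ of the ground set, provided that each refinement depends only on the class of the basis for an explicit equivalence relation determined by $\Pi$. This relation is optimal (Proposition~\ref{prop:sharp}).

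Other tree-dependent activities have been studied. Courtiel \cite{Courtiel} unified several of them, including Bernardi's, by means of decision trees. T\'othm\'er\'esz \cite{Toth} showed that embedding-activities of hypergraphs lie outside that framework, and that even for graphs it does not account for all Crapo partitions. Theorem~\ref{thm:sorting} covers both Courtiel's activities and those of hypergraphs. It also applies to delta-matroids, for which activities in a fixed order are due to Morse \cite{Morse}. For the quasi-trees of a ribbon graph, embedding-activities were recently introduced by P\'ah\'an and T\'othm\'er\'esz \cite{PT}.

Section~\ref{sec:emb} sets up embeddings and hypertrees, and Section~\ref{sec:tutte} treats activities for a fixed order. Section~\ref{sec:var} contains the general theorem, which is applied to embedded hypergraphs in Section~\ref{sec:main}. In Section~\ref{sec:rem} we disprove three natural strengthenings of our results and discuss delta-matroids.

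\section{Combinatorial embeddings of hypergraphs}\label{sec:emb}
\noindent\textbf{Hypergraphs.} A \emph{hypergraph} $\mH=(V,E)$ consists of a finite set $V$ of \emph{vertices} and a finite non-empty multiset $E$ of non-empty subsets of $V$, the \emph{hyperedges}. Its \emph{incidence graph} $G$ has the elements of $V$ and $E$ as \emph{nodes}, with an edge $ve$ whenever $v\in e$. To avoid confusion with hyperedges, we call the edges of $G$ \emph{links}. We always assume that $G$ is connected. A link $ve$ is \emph{at} $A\subseteq E$ if $e\in A$. Subgraphs are identified with their sets of links, and $T|_A$ is the set of links of $T$ that are at $A$.

\head{Embeddings and tours.} Each link has two \emph{half-links}, exchanged by an involution $\alpha$. A \emph{rooted embedding} $\mG$ of $G$ is a permutation $\sigma$ whose cycles are the sets of half-links around the nodes, together with a \emph{root} half-link $h_0$. Its genus is arbitrary.

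Let $T$ be a spanning tree of $G$. Links in $T$ are \emph{internal} and the others are \emph{external}. Set $\tau(h)=\sigma\alpha(h)$ if the link of $h$ is internal, and $\tau(h)=\sigma(h)$ otherwise. The permutation $\tau$ is cyclic \cite[Lemma 5]{Bernardi}, so the sequence $h_0,\tau(h_0),\tau^2(h_0),\ldots$, stopped before it returns to $h_0$, lists each half-link once. This sequence is the \emph{tour} of $T$. A link \emph{appears} when the first of its half-links is listed, and this half-link is called \emph{leading}.

If $T\neq T'$, the tours of $T$ and $T'$ coincide up to and including the leading half-link of the first link $\ell$ to appear that belongs to exactly one of the two trees. We say that the tours \emph{separate at} $\ell$.

\head{Hypertrees.} A spanning tree $T$ of $G$ \emph{realizes} $p\in\Z^E$ if each hyperedge $e$ has degree $p_e+1$ in $T$. The vectors so obtained are the \emph{hypertrees} of $\mH$. For $p\in\Z^E$ and $A\subseteq E$ we write $p(A)=\sum_{e\in A}p_e$. Let $G_A$ be the subgraph of $G$ induced by the nodes $A$ and $\bigcup A$, let $\kappa(A)$ be its number of components, and let $\mu(A)=|\bigcup A|-\kappa(A)$. We use the following result \cite[Theorem 3.4, Remark 3.6 and Proposition 4.7]{Kalman}; see also \cite{Postnikov}.

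\begin{prop}[K\'alm\'an, Postnikov]\label{prop:hypertrees}
The function $\mu$ is submodular, and the set of hypertrees of $\mH$ is
\begin{equation}\label{eq:base}
P=\{p\in\Z^E:\ p(E)=\mu(E)\text{ and }p(A)\le\mu(A)\text{ for all }A\subseteq E\}.
\end{equation}
\end{prop}

A set $A$ is \emph{tight} for $p$ if $p(A)=\mu(A)$.

\section{The Tutte polynomial of polymatroids}\label{sec:tutte}
Let $E$ be a finite non-empty set. As in \cite{BKP}, a \emph{polymatroid} is a set $P$ of the form \eqref{eq:base}, where $\mu$ is any integer-valued submodular function with $\mu(\emptyset)=0$. We write $\one_e$ for the unit vectors of $\Z^E$ and $\|\cdot\|$ for the $\ell^1$-norm. A \emph{step on} $e$ is one of the vectors $\pm\one_e$. A step $s$ on $e$ \emph{leads from $p$ toward $q$} if $s_e(q_e-p_e)>0$.

We call a finite non-empty set $P\subset\Z^E$ an \emph{exchange set} if it has the following property.
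\begin{itemize}
\item[(X)] If $p,q\in P$ and a step $s$ on $e$ leads from $p$ toward $q$, then either $p+s\in P$, or $p+s+s'\in P$ for some step $s'$ on an element $f\ne e$ that leads from $p$ toward $q$.
\end{itemize}
Polymatroids are exchange sets, by the usual exchange property of their bases \cite[Chapter 4]{Murota}. The exchange sets contained in $\{0,1\}^E$ are the delta-matroids. In general, exchange sets are the sets of integer points of integral bisubmodular polytopes \cite{Iwamasa}, a fact we shall not need. \emph{In this section and the next, $P$ is an arbitrary exchange set.}

\begin{Def}
Let $<$ be a linear order on $E$ and let $p\in P$. A step $s$ on $e$ is \emph{active} at $p$ if $p+s\notin P$, and $p+s+s'\notin P$ for every step $s'$ on an element $f<e$. The element $e$ is \emph{internally active} if $-\one_e$ is active, and \emph{externally active} if $\one_e$ is active. The \emph{weight} and the \emph{cone} of $p$ are
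\begin{align*}
\wt(p,<)&=x^{\mathrm{oi}}\,y^{\mathrm{oe}}\,(x+y-1)^{\mathrm{ie}},\\
C(p,<)&=\{c\in\Z^E:\text{ every step leading from $p$ toward $c$ is active at }p\},
\end{align*}
where $\mathrm{oi}$, $\mathrm{oe}$ and $\mathrm{ie}$ count the elements that are only internally active, only externally active, and both.
\end{Def}

In a polymatroid the sum of the coordinates is constant, so these are the activities of \cite{Kalman,BKP}: for instance, $e$ is internally active when $p-\one_e+\one_f\notin P$ for all $f<e$.

\begin{thm}[Bernardi, K\'alm\'an, Postnikov \cite{BKP}]\label{thm:BKP}
If $P$ is a polymatroid, the polynomial $\mT_P(x,y)=\sum_{p\in P}\wt(p,<)$ does not depend on the order $<$.
\end{thm}

This is the \emph{Tutte polynomial} of $P$. We write $\mT_\mH$ when $P$ is the set of hypertrees of $\mH$. The interior and exterior polynomials count hypertrees by the number of hyperedges that are not internally, respectively not externally, active. They are therefore $\xi^{|E|}\mT_\mH(1/\xi,1)$ and $\eta^{|E|}\mT_\mH(1,1/\eta)$.

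If $P$ is the set of spanning trees of a graph with $r+1$ vertices, a tree with $i$ internal and $j$ external active edges in Tutte's sense has weight
\begin{equation}\label{eq:graph}
x^{|E|-r}\,y^{r}\Big(\frac{x+y-1}{y}\Big)^{i}\Big(\frac{x+y-1}{x}\Big)^{j}.
\end{equation}
Thus $\mT_P$ is the classical Tutte polynomial up to a change of variables.

We need a slightly more precise version of the lattice partition behind Theorem~\ref{thm:BKP}. For polymatroids, this partition and the lattice-point formula that follows it come from \cite{BKP}.

\begin{lemma}\label{lem:fixed}
Let $<$ be a linear order on $E$ and let $c\in\Z^E$. There is a unique point $p\in P$ with $c\in C(p,<)$; we denote it by $\pi_<(c)$. For all positive real numbers $(\lambda_e)_{e\in E}$ that are weakly increasing with respect to $<$, this point minimizes over $P$ the function
\[
\varphi_\lambda(p)=\sum_{e\in E}\lambda_e|c_e-p_e|.
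\]
\end{lemma}

\begin{proof}
Suppose that $c$ is in the cones of two distinct points $p,q$, and let $e$ be the greatest element with $p_e\ne q_e$. After exchanging $p$ and $q$ if necessary, the step $s$ on $e$ that leads from $p$ toward $q$ also leads from $p$ toward $c$. By (X) and the choice of $e$, this step is not active at $p$, a contradiction.

Now let $\lambda$ be positive and strictly increasing, and let $p$ minimize $\varphi_\lambda$ over $P$. Suppose that a step $s$ on $e$ leads from $p$ toward $c$ and is not active. Then $P$ contains $p+s$, or a point $p+s+s'$ with $s'$ on some $f<e$. At this point $\varphi_\lambda$ is smaller than at $p$ by at least $\lambda_e$ or $\lambda_e-\lambda_f$, which is impossible. Hence $c\in C(p,<)$. By uniqueness, the same point $p$ minimizes $\varphi_\lambda$ for every positive strictly increasing $\lambda$, and the weakly increasing case follows by taking limits.
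\end{proof}

A family $(<_p)_{p\in P}$ of linear orders on $E$ is a \emph{Crapo family} if the cones $C(p,<_p)$ partition $\Z^E$. By Lemma~\ref{lem:fixed}, constant families are Crapo families. Let $\dist(c)=\min_{p\in P}\|c-p\|$.

\begin{prop}\label{prop:series}
Let $(<_p)$ be a Crapo family. With $x=1/(1-t/u)$ and $y=1/(1-tu)$, we have the identity of formal power series in $t$
\begin{equation}\label{eq:series}
\sum_{c\in\Z^E}u^{c(E)}t^{\dist(c)}=\sum_{p\in P}u^{p(E)}\wt(p,<_p).
\end{equation}
If $P$ is a polymatroid, then $\sum_{p\in P}\wt(p,<_p)=\mT_P(x,y)$ as polynomials.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:fixed} with all $\lambda_e=1$, we have $\dist(c)=\|c-p\|$ for $c\in C(p,<_p)$. The set $C(p,<_p)-p$ is a product whose factor at $e$ is $\{0\}$, $\Z_{\le0}$, $\Z_{\ge0}$ or $\Z$, according as $e$ is not active, only internally active, only externally active, or both. The sums of $u^kt^{|k|}$ over these four sets are $1$, $x$, $y$ and $x+y-1$. This gives \eqref{eq:series}. In a polymatroid $p(E)$ is constant. Since the series $x$ and $y$ are algebraically independent, the polynomial $\sum_p\wt(p,<_p)$ is the same for all Crapo families, including the constant ones.
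\end{proof}

\section{Activities for variable orders}\label{sec:var}
We now let the order depend on the point. An \emph{ordered partition} of $E$ is a sequence $\Pi=(B_1,\ldots,B_k)$ of disjoint non-empty \emph{blocks} with union $E$. We \emph{refine} it by replacing each block with an ordered partition of that block. Linear orders are identified with ordered partitions into singletons, the smallest element coming first.

For $m\in\Z^E\setminus P$, let
\[
N(m)=\{p\in P:\|p-m\|=1\},\qquad K(m)=\{e\in E: m+\one_e\in P\text{ or }m-\one_e\in P\}.
\]
By (X), the points $m+\one_e$ and $m-\one_e$ cannot both be in $P$, so distinct points of $N(m)$ correspond to distinct elements of $K(m)$. For a graph, $K(m)$ is a fundamental cycle when $m$ is a spanning tree plus an edge, and a fundamental cocycle when $m$ is a spanning tree minus an edge.

\begin{Def}
Two distinct points $p,q\in P$ are \emph{$\Pi$-adjacent} if $p=m+s$ and $q=m+s'$ for some $m\in\Z^E\setminus P$ and steps $s,s'$ on elements of the first block of $\Pi$ that meets $K(m)$. The equivalence relation generated by $\Pi$-adjacency is called \emph{$\Pi$-equivalence}.
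\end{Def}

\begin{Def}
A \emph{sorting} assigns to each $p\in P$ a sequence of ordered partitions $\Pi_0(p),\ldots,\Pi_n(p)$, each refining the previous one, such that $\Pi_0(p)=(E)$ and $\Pi_n(p)$ is a linear order $<_p$. Repetitions are allowed, and $n$ does not depend on $p$. The sorting is \emph{admissible} if, for all $k<n$ and $p,q\in P$,
\[
q\text{ is $\Pi_k(p)$-equivalent to }p\quad\Longrightarrow\quad\Pi_{k+1}(q)=\Pi_{k+1}(p).
\]
\end{Def}

\begin{thm}\label{thm:sorting}
The orders $(<_p)$ produced by an admissible sorting of an exchange set $P$ form a Crapo family. In particular, if $P$ is a polymatroid, then
\[
\mT_P(x,y)=\sum_{p\in P}\wt(p,<_p).
\]
\end{thm}

The idea is that the $\Pi$-equivalence class of $\pi_<(c)$ is already known when only the coarsening $\Pi$ of $<$ is known.

\begin{lemma}\label{lem:key}
If two linear orders $<$ and $<'$ refine $\Pi$, then $\pi_<(c)$ and $\pi_{<'}(c)$ are $\Pi$-equivalent for every $c\in\Z^E$.
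\end{lemma}

\begin{proof}
Let $\lambda_e$ be the index of the block containing $e$, and let $M$ be the minimum of $\varphi_\lambda$ over $P$. By Lemma~\ref{lem:fixed}, both points attain $M$. We show that any two points $p,q\in P$ attaining $M$ are $\Pi$-equivalent, by induction on $\|p-q\|$.

Assume $p\ne q$, and choose $e$ with $p_e\neq q_e$ and $\lambda_e$ as large as possible. After exchanging $p$ and $q$ if necessary, the step $s$ on $e$ that leads from $p$ toward $q$ also leads from $p$ toward $c$. The point $m=p+s$ satisfies $\varphi_\lambda(m)=M-\lambda_e$, so $m\notin P$ and $e\in K(m)$. If $s'$ is a step on $g$ and $m+s'\in P$, then
\begin{equation}\label{eq:neighbor}
M\le\varphi_\lambda(m+s')\le M-\lambda_e+\lambda_g.
\end{equation}
Hence the block of $e$ is the first one that meets $K(m)$.

By (X), there is a step $s'$ on some $f\ne e$, leading from $p$ toward $q$, such that $p'=m+s'\in P$. The choice of $e$ gives $\lambda_f\le\lambda_e$, so \eqref{eq:neighbor} yields $\lambda_f=\lambda_e$ and $\varphi_\lambda(p')=M$. Thus $p'$ is $\Pi$-adjacent to $p$. Since $\|p'-q\|=\|p-q\|-2$, the induction hypothesis applies to $p'$ and $q$.
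\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sorting}]
Fix $c\in\Z^E$.

\ite\emph{There are ordered partitions $\Pi_0,\ldots,\Pi_n$ such that $\Pi_k(\pi_<(c))=\Pi_k$ for every linear order $<$ refining $\Pi_k$.}
Take $\Pi_0=(E)$. Suppose that $\Pi_k$ has been found, with $k<n$, and let $R_k$ be the set of points $\pi_<(c)$ for $<$ refining $\Pi_k$. All $p\in R_k$ satisfy $\Pi_k(p)=\Pi_k$, and they are $\Pi_k$-equivalent by Lemma~\ref{lem:key}. By admissibility, $\Pi_{k+1}(p)$ is the same for all $p\in R_k$. Let $\Pi_{k+1}$ be this common value. It refines $\Pi_k$, so $\pi_<(c)\in R_k$ for every order $<$ refining $\Pi_{k+1}$, as required.

\ite\emph{The point $c$ lies in one of the cones.}
The partition $\Pi_n$ is a linear order $<^*$, and the point $p^*=\pi_{<^*}(c)$ satisfies $\Pi_n(p^*)=\Pi_n$. In other words, its own order is $<^*$. Hence $c\in C(p^*,<_{p^*})$.

\ite\emph{It lies in no other.}
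Suppose that $c\in C(q,<_q)$, that is, $q=\pi_{<_q}(c)$. If $k<n$ and $\Pi_k(q)=\Pi_k$, then $<_q$ refines $\Pi_k$, so $q\in R_k$ and $\Pi_{k+1}(q)=\Pi_{k+1}$. By induction $<_q$ is the order $<^*$, whence $q=p^*$.

\smallskip
The last assertion follows from Proposition~\ref{prop:series}.
\end{proof}

No finer information than the $\Pi$-equivalence class can be allowed, as the next result shows.

\begin{prop}\label{prop:sharp}
For an ordered partition $\Pi$ and a subset $Q\subseteq P$, the following are equivalent.
\begin{itemize}
\item[(i)] For all linear orders $<$ and $<'$ refining $\Pi$, using $<$ on $Q$ and $<'$ on $P\setminus Q$ gives a Crapo family.
\item[(ii)] The set $Q$ is a union of $\Pi$-equivalence classes.
\end{itemize}
\end{prop}

\begin{proof}
If (ii) holds, the three-term sorting $(E),\,\Pi,\,<_p$ is admissible, and (i) follows from Theorem~\ref{thm:sorting}. If (ii) fails, there are $\Pi$-adjacent points $p=m+s\in Q$ and $q=m+s'\notin Q$. Let $s$ be on $e$ and $s'$ on $f$. Choose refinements $<$ and $<'$ of $\Pi$ in which $e$, respectively $f$, is the first element of its block. Then $e$ is the $<$-smallest element of $K(m)$, so $-s$ is active at $p$ and $m\in C(p,<)$. Likewise $m\in C(q,<')$, so (i) fails.
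\end{proof}

We record two special cases of Theorem~\ref{thm:sorting}. The first concerns decision trees.

\begin{cor}\label{cor:decision}
Suppose that $<_p$ is obtained by repeating the following operation: choose an element $e$ not yet placed, put it in either the lowest or the highest free position, and read $p_e$. If all choices are determined by the values read earlier, then $(<_p)$ is a Crapo family.
\end{cor}

\begin{proof}
For $0\le k<|E|$, let $\Pi_k(p)$ have the first $k$ elements placed as singleton blocks, in their positions, and all other elements in one block. Adjacent points differ only at two elements of a common block. Hence a point that is $\Pi_k(p)$-equivalent to $p$ agrees with $p$ on these $k$ elements, and the procedure makes the same first $k+1$ choices for both points. The sorting is therefore admissible.
\end{proof}

Always taking the highest position gives Courtiel's activities \cite{Courtiel}. Bernardi's order on the edges of a graph is an instance of always taking the lowest, because the next new edge in a tour depends only on which of the earlier edges are in the tree. For hypergraphs we need the second special case, which allows more information than the values $p_e$.

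\begin{cor}\label{cor:coherent}
Suppose that for all $m\in\Z^E\setminus P$ and $p,q\in N(m)$, the orders $<_p$ and $<_q$ begin with the same sequence of elements, up to and including their first element in $K(m)$. Then $(<_p)$ is a Crapo family.
\end{cor}

\begin{proof}
For $0\le k<|E|$, let $\Pi_k(p)$ consist of the $k$ smallest elements for $<_p$ as singleton blocks, followed by one block containing the rest. Let $k<|E|-1$ and $\Pi=\Pi_k(p)$, and let $q$ be $\Pi$-adjacent to $p$ through $m$. The first block meeting $K(m)$ contains two elements, so it is the last block. Hence none of the first $k$ elements of $<_p$ is in $K(m)$, and by hypothesis $<_p$ and $<_q$ have the same first $k+1$ elements. Thus $\Pi_{k+1}(q)=\Pi_{k+1}(p)$ and $\Pi_k(q)=\Pi$. The argument can now be repeated from $q$, along any chain of $\Pi$-adjacent points. The sorting is therefore admissible.
\end{proof}

\section{The Tutte polynomial of embedded hypergraphs}\label{sec:main}
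Let $P$ be the set of hypertrees of $\mH$, let $\mG$ be a rooted embedding of its incidence graph $G$, and let $W$ be any set of half-links. Informally, we realize a hypertree by walking in $\mG$ from the root. On meeting a new link, we try to cut it if we meet it through $W$, and to follow it otherwise. We do the opposite only when no realization of the hypertree would remain.

To be precise, let $T$ be a spanning tree of $G$. A link is \emph{obedient} in $T$ if it is external with leading half-link in $W$, or internal with leading half-link outside $W$. List the links in their order of appearance in the tour of $T$, and write $0$ for each obedient link and $1$ for each other link. If the tours of $T$ and $T'$ separate at $\ell$, the two words first differ at the position of $\ell$. Comparing words lexicographically thus defines a linear order $\prec$ on spanning trees, and $T\prec T'$ exactly when $\ell$ is obedient in $T$.

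\begin{Def}
For a hypertree $p$, let $T_W(p)$ be the $\prec$-smallest spanning tree realizing $p$. In the \emph{$(\mG,W,p)$-order} on $E$, a hyperedge $e$ precedes a hyperedge $f$ if some link at $e$ appears in the tour of $T_W(p)$ before all links at $f$. The activities of $p$ for this order are its \emph{embedding-activities}.
\end{Def}

\begin{thm}\label{thm:main}
Let $\mH=(V,E)$ be a connected hypergraph, $\mG$ any rooted embedding of its incidence graph, and $W$ any set of half-links. Let $<_p$ denote the $(\mG,W,p)$-order. Then the cones $C(p,<_p)$ partition $\Z^E$, and
\[
\mT_\mH(x,y)=\sum_{p\text{ hypertree}}x^{\mathrm{oi}(p)}\,y^{\mathrm{oe}(p)}\,(x+y-1)^{\mathrm{ie}(p)},
\]
where $\mathrm{oi}(p)$, $\mathrm{oe}(p)$ and $\mathrm{ie}(p)$ count the hyperedges that are only internally, only externally, and both internally and externally embedding-active.
\end{thm}

If $\mH$ is a loopless graph and the root is at a vertex, then $<_p$ is Bernardi's order, whatever $W$ is. By \eqref{eq:graph}, the formula is then his theorem.

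\head{Example.} Let $V=\{1,2,3\}$, with hyperedges $\sa=\{1,2,3\}$, $\sbb=\{2,3\}$ and $\scc=\{1,3\}$. The cyclic order is $(1\sa,2\sa,3\sa)$ around $\sa$ and $(3\sa,3\scc,3\sbb)$ around $3$; all other nodes have degree two. Take as root the half-link of $1\scc$ at $1$, and let $W$ be the set of half-links at vertices. Writing $z=x+y-1$, we find:
\[
\begin{array}{c|c|c|c}
(p_\sa,p_\sbb,p_\scc)&T_W(p)&<_p&\wt(p,<_p)\\ \hline
(2,0,0)&1\sa,2\sa,3\sa,3\sbb,3\scc&\scc<\sa<\sbb&xyz\\
(1,1,0)&1\sa,2\sa,2\sbb,3\sbb,3\scc&\scc<\sa<\sbb&y^2z\\
(1,0,1)&1\sa,2\sa,2\sbb,1\scc,3\scc&\scc<\sbb<\sa&xz\\
(0,1,1)&1\sa,2\sbb,3\sbb,1\scc,3\scc&\scc<\sbb<\sa&xz^2
\end{array}
\]
The sum is $z(x+y)^2=\mT_\mH(x,y)$. These activities are not of Courtiel's type. In his construction one element $e$ is the greatest in every order. By (X), it is then internally (resp.\ externally) active only where $p_e$ is minimal (resp.\ maximal) over $P$. Here this fails for $\sa$ at $(1,1,0)$, and for $\sbb$ and $\scc$ at $(0,1,1)$.

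\medskip
We prove Theorem~\ref{thm:main} by checking the hypothesis of Corollary~\ref{cor:coherent}. Two lemmas on tight sets are needed.

\begin{lemma}\label{lem:tight}
Let $m\in\Z^E\setminus P$ with $N(m)\neq\emptyset$. One of the sets $K(m)$ and $E\setminus K(m)$ is tight for all points of $N(m)$.
\end{lemma}

\begin{proof}
We have $m(E)=\mu(E)\pm1$. We use the fact that the zeros of a non-negative submodular function are closed under union and intersection.

Suppose that $m(E)=\mu(E)+1$. The points of $N(m)$ are the points $m-\one_g$ with $g\in K(m)$, so the function $A\mapsto\mu(A)+1-m(A)$ is non-negative. It vanishes at $E$, hence has a smallest zero $A_0$. By \eqref{eq:base}, $m-\one_g\in P$ if and only if $g$ belongs to every zero. Thus $K(m)=A_0$, and this set is tight for each $m-\one_g\in N(m)$.

Suppose that $m(E)=\mu(E)-1$. The points of $N(m)$ are the points $m+\one_g$ with $g\in K(m)$, so the function $A\mapsto\mu(A)-m(A)$ is non-negative. It vanishes at $\emptyset$, hence has a largest zero $A_1$. Now $m+\one_g\in P$ if and only if $g$ belongs to no zero. Thus $E\setminus K(m)=A_1$, and this set is tight for each $m+\one_g\in N(m)$.
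\end{proof}

\begin{lemma}\label{lem:splice}
Let $T$ and $T'$ realize hypertrees $p$ and $q$, and let $A$ be tight for both. Then $T|_A\cup T'|_{E\setminus A}$ and $T'|_A\cup T|_{E\setminus A}$ are spanning trees of $G$.
\end{lemma}

\begin{proof}
The sets $T|_A$ and $T'|_A$ are acyclic subgraphs of $G_A$, each with $\mu(A)+|A|=|A|+|\bigcup A|-\kappa(A)$ links. Hence each consists of a spanning tree in every component of $G_A$. Replacing one by the other in $T$ or in $T'$ preserves both connectivity and the number of links.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\in\Z^E\setminus P$, let $p,q$ be distinct points of $N(m)$, and write $K=K(m)$, $T=T_W(p)$ and $T'=T_W(q)$. We may assume $T\prec T'$. Let $\ell$ be the link at which the two tours separate, so that $\ell$ is obedient in $T$.

\ite\emph{The set $S=T'|_K\cup T|_{E\setminus K}$ is a spanning tree realizing $q$.}
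It is a spanning tree by Lemmas~\ref{lem:tight} and~\ref{lem:splice}. It realizes $q$ because $p$ and $q$ both agree with $m$ outside $K$.

\ite\emph{Some link at $K$ appears no later than $\ell$.}
Otherwise, $S$ agrees with $T$ on $\ell$ and on all links appearing before $\ell$. The tours of $S$ and $T'$ then separate at $\ell$, and $\ell$ is obedient in $S$. Hence $S\prec T'$, which contradicts the minimality of $T'$ among the realizations of $q$.

\ite\emph{The orders form a Crapo family.}
The tours of $T$ and $T'$ coincide up to and including the leading half-link of $\ell$. By the previous point, $<_p$ and $<_q$ therefore begin with the same sequence of hyperedges, up to and including their first element in $K$. Corollary~\ref{cor:coherent} gives the partition, and Proposition~\ref{prop:series} gives the formula.
\end{proof}

It remains to identify the processes of K\'alm\'an and T\'othm\'er\'esz. Let $W_V$ (resp.\ $W_E$) be the set of all half-links at vertices (resp.\ hyperedges). For $W\in\{W_V,W_E\}$, a spanning tree is a \emph{Jaeger tree} if the leading half-link of every external link is in $W$. It is shown in \cite[Sections 4 and 6]{KT} that the process that cuts at $W$, applied to a hypertree $p$, outputs a Jaeger tree realizing $p$. The next lemma is implicit in that paper, and we include the short argument.

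\begin{lemma}\label{lem:jaeger}
If $W\in\{W_V,W_E\}$ and $T$ is a Jaeger tree realizing $p$, then $T=T_W(p)$.
\end{lemma}

\begin{proof}
Suppose that $T'\prec T$ also realizes $p$. Let the tours separate at $\ell$, with leading half-link $h$. The link $\ell$ is not obedient in $T$, whereas all external links of a Jaeger tree are obedient. So $\ell\in T\setminus T'$ and $h\in W$. Let $X$ and $Y$ be the node sets of the components of $T\setminus\{\ell\}$, with $h$ in $X$. The tour of $T$ starts in $X$. It can enter $Y$ only through $h$ and leave it only through $\alpha(h)$, so it lists all the half-links in $Y$ consecutively, just after $h$.

Let $\ell'$ be a link of $T'$ between $X$ and $Y$. It is not in $T$, so it appears after $\ell$. Its leading half-link in the tour of $T$ is therefore the one in $Y$, and this half-link is in $W$. Since the half-link of $\ell$ in $W$ lies in $X$, the links $\ell$ and $\ell'$ have their hyperedges on opposite sides.

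Let $Z\in\{X,Y\}$ contain the hyperedge of $\ell$. The degrees in $T$ of the hyperedges in $Z$ add up to $(|Z|-1)+1$. In $T'$, every link at one of these hyperedges has both ends in $Z$, so the degrees add up to at most $|Z|-1$. This is impossible, as both trees realize $p$.
\end{proof}

In \cite{KT} the process starts from a half-link in $W$, which we take as the root; a base half-link of the other kind is first moved across its link. The process examines a link when the tour lists its half-link in $W$, and hyperedges are ordered by the first examination of one of their links. This is the $(\mG,W,p)$-order. Indeed, for $W=W_V$, the first link at a given hyperedge necessarily appears through its half-link at a vertex. For $W=W_E$, a link whose leading half-link is not in $W$ is internal, so the next half-link of the tour is in $W$ and at the same hyperedge. Theorem~\ref{thm:main} thus has the following consequence.

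\begin{cor}\label{cor:KT}
For each of the two Bernardi processes of \cite{KT}, the embedding-activities give a Crapo partition of $\Z^E$ and the polynomial $\mT_\mH(x,y)$. In particular, the generating functions of internal and external embedding-inactivity are the interior and exterior polynomials of $\mH$.
\end{cor}

The case $W=W_E$ is the theorem of T\'othm\'er\'esz \cite{Toth}. The case $W=W_V$ proves the remaining conjectures quoted in the introduction.

\section{Concluding remarks}\label{sec:rem}
We first give three examples that limit how far our results can be extended. As before, $z=x+y-1$.

\head{The realizations cannot be arbitrary.} For a graph, all realizations of a hypertree give the same order, but for a hypergraph the selection matters. Take $\sa=\{1,2,3\}$ and two copies $\sbb,\sbb'$ of $\{2,3\}$. Use the cyclic orders $(2\sa,2\sbb,2\sbb')$ and $(3\sa,3\sbb',3\sbb)$, with the root at the vertex $1$. The hypertrees are $(2,0,0)$, $(1,1,0)$ and $(1,0,1)$, and $\mT_\mH=x^2z+xyz+yz^2$. Realize the second hypertree using $2\sa$ and the third using $3\sa$. Their orders are $\sa<\sbb<\sbb'$ and $\sa<\sbb'<\sbb$, and the sum of the three weights is $x^2z+2xyz\ne\mT_\mH$.

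\head{The orders cannot be reversed.} For a graph, reversing all of Bernardi's orders gives another Crapo family, by Corollary~\ref{cor:decision}. For hypergraphs, reversal can destroy even the formula, for both processes. Take the example of Section~\ref{sec:main}, now rooted at the half-link of $1\sa$ at $1$. Every order begins with $\sa$, so after reversal $(2,0,0)$ and $(0,1,1)$ have weights $yz^2$ and $xz^2$. For $W=W_V$, the hypertrees $(1,1,0)$ and $(1,0,1)$ have orders $\sa<\sbb<\scc$ and $\sa<\scc<\sbb$, and after reversal each has weight $yz$. For $W=W_E$ these two orders are interchanged, and after reversal each has weight $xz$. Neither total equals $\mT_\mH=(x+y)z^2+(x+y)z$.

\head{Admissibility is not necessary.} Proposition~\ref{prop:sharp} shows that our condition is optimal for a single stage, but we do not obtain a description of all Crapo families. Consider a path of three double edges $\{a_i,b_i\}$, $i\in\Z/3\Z$. The cone of a spanning tree is a product of three half-planes, and depends only on the order within each pair. Start with $a_i<b_i$ for all $i$ and all trees. For each $i$, reverse the pair $\{a_i,b_i\}$ in the two trees containing $b_{i+1}$ and $a_{i+2}$. These three couples of trees are disjoint. The two cones of a couple remain disjoint and keep the same union, so we still have a Crapo family.

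As long as an ordered partition $\Pi$ keeps each pair in one block, all trees are $\Pi$-equivalent. An admissible sorting therefore orders the first pair that it separates in the same way for all trees. In our family no pair has this property. This example is the well-known cyclic unique sink orientation of the $3$-cube (see \cite{SW} for these orientations), which suggests that a complete description would have to be of a different nature.

\head{Delta-matroids.} Finally, let $P\subseteq\{0,1\}^E$ be a delta-matroid, viewed as a set of subsets of $E$. Intersect the cones of an admissible sorting with $\{0,1\}^E$. The computation of Proposition~\ref{prop:series} then gives
\[
\sum_{A\subseteq E}u^{|A|}t^{\dist(A)}=\sum_{F\in P}u^{|F|}(1+t/u)^{i(F)}(1+tu)^{j(F)},
\]
where $i(F)$ counts the internally active elements of $F$ and $j(F)$ the externally active elements outside $F$, both for the order $<_F$. The quasi-trees of a connected ribbon graph form a delta-matroid \cite{Bouchet}, for which the left-hand side is a form of the two-variable Bollob\'as--Riordan polynomial. The order in which the boundary of a quasi-tree meets the edges falls under Corollary~\ref{cor:decision}. Expansions of the kind studied in \cite{Morse,PT} thus come from the same principle as Theorem~\ref{thm:main}.

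\end{document}
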